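\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\qed}{\hfill $\square$}

\begin{document}
\title{Simple Realizability of Abstract Topological Graphs with Small Crossing Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An abstract topological graph is a graph together with the pairs of edges that must cross. We study whether it has a simple drawing with exactly these crossings, when every connected component of the crossing relation has at most $k$ edges. The problem was known to be solvable in linear time for $k\le 3$ and NP-complete for $k\ge 6$, and the two remaining values were posed as an open problem. We settle both. The problem can be solved in $O(n)$ time for $k=4$, and it is NP-complete for $k=5$. For every fixed $k>4$ it can be solved in $2^{O(\sqrt n)}$ time, which is optimal under the Exponential Time Hypothesis.
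\end{abstract}

\section{Introduction}

Whether a graph can be drawn with a prescribed set of crossings is a basic question of topological graph theory. Its input, introduced by Kratochv\'il \emph{et al.}~\cite{kln}, is an \emph{abstract topological graph} (AT-graph) $A=(G,\X)$, where $\X$ is a set of pairs of edges of $G$. A realization of $A$ is a drawing of $G$ whose crossing pairs are exactly those in $\X$. It is \emph{simple} if any two edges share at most one point. For $\X=\emptyset$, realizability is planarity.

Kratochv\'il~\cite{k} proves that realizability is NP-hard and relates it to string graph recognition, and Schaefer \emph{et al.}~\cite{sss} prove membership in NP. Simple realizability is NP-complete as well~\cite{km}, although Kyn\v{c}l~\cite{ky1,ky2} solves it in polynomial time for complete graphs. Da Lozzo \emph{et al.}~\cite{ddmmpr} measure the interplay among the crossings by the size $\lambda(A)$ of the largest connected component of the \emph{crossing graph} $(E(G),\X)$. They give a linear-time test of simple realizability for $\lambda(A)\le 3$, they prove NP-completeness for $\lambda(A)\ge 6$, and they ask for the complexity when $\lambda(A)$ is $4$ or $5$. To our knowledge, both cases have remained open.

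This paper answers their question. Let $k$ be an upper bound on $\lambda(A)$ and let $n$ be the number of vertices plus edges of $G$. We prove the following.
\begin{itemize}
\item For $k=4$, simple realizability can be tested in $O(n)$ time, and a realization can be computed within the same bound.
\item For every $k>4$, simple realizability is NP-complete, even if each edge is crossed at most three times.
\item For every fixed $k>4$, the problem can be solved in $2^{O(\sqrt n)}$ time, and not in $2^{o(\sqrt n)}$ time unless the Exponential Time Hypothesis (ETH) fails.
\end{itemize}

Both sides of the threshold rest on the approach of Di Giacomo \emph{et al.}~\cite{dlprt} to NodeTrix planarity with clusters of bounded size. They collapse each cluster into a vertex with a bounded number of states, and they propagate the compatible pairs of states at the poles through series and parallel compositions (see also~\cite{lrt}). Extending Gutwenger \emph{et al.}~\cite{gkm}, they handle rigid components by 2SAT when the states amount to synchronized flips. They obtain hardness from NAE3SAT by reading the three pairwise comparisons of a permutation of three elements. We let the components of the crossing graph play the role of the clusters. Collapsing these components into vertices with alternation constraints is an idea of Da Lozzo \emph{et al.}~\cite{ddmmpr}.

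Two obstacles to going beyond $k=3$ are identified in~\cite{ddmmpr}: larger components may not be drawable with all their end-vertices on one face, and their constraints may not be expressible by PQ-trees. Our algorithm needs neither property. It uses only the parity of the crossings between two closed curves and the symmetry between the two ends of an edge. For $k=4$ these facts yield a 2SAT formulation, except at one configuration that we call a \emph{fork}. We show that forks are harmless by repeatedly pushing their constraints into the rest of the graph. This step resembles the propagation of constraints in Synchronized Planarity~\cite{bfr}, but it occurs only in the analysis. For $k=5$, in contrast, one component can transmit a permutation of three edges and also report one of its comparisons, which is all that the clause gadget of~\cite{dlprt} requires.

Section~\ref{se:prelim} collects the definitions. Section~\ref{se:reduction} turns simple realizability into a constrained planarity problem. The linear-time algorithm is in Section~\ref{se:four}, and the results for $k>4$ are in Section~\ref{se:five}. Section~\ref{se:open} lists some open problems.

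\section{Preliminaries}\label{se:prelim}

Let $A=(G,\X)$ be an AT-graph, where $G=(V,E)$ is a simple graph. Drawings are on the sphere, edges are simple arcs, and no three edges cross at one point. In a \emph{simple realization} of $A$ each pair in $\X$ crosses exactly once, no other pair crosses, and adjacent edges do not cross. We therefore assume that $\X$ contains no pair of adjacent edges. A realization is described by its \emph{planarization}, the plane graph obtained by turning crossings into vertices.

A \emph{cluster} is a set of at least two edges that forms a connected component of the crossing graph. The \emph{frame} $F$ of $A$ is the loopless multigraph obtained from $G$ by adding a vertex $v_K$ for each cluster $K$, and by replacing each edge $(u,w)\in K$ with the edges $(u,v_K)$ and $(v_K,w)$. The half-edges at a vertex are its \emph{ports}. Thus $v_K$ has two ports for each edge of $K$. The \emph{rotation} of a vertex in an embedding is the clockwise cyclic order of its ports. The \emph{blocks} of $F$ are its biconnected components, including its bridges.

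A Boolean relation is \emph{bijunctive} if it is the solution set of a 2SAT formula. Every relation of arity at most two is bijunctive, and conjunctions and projections of bijunctive relations are bijunctive~\cite{s}. A bijunctive relation is defined by the set of all clauses with at most two literals that it satisfies. 2SAT is solvable in linear time~\cite{apt}.

\medskip\noindent\textbf{SPQR-trees.}
The SPQR-tree of a biconnected multigraph $B$ has linear size and can be computed in linear time~\cite{dt,gm}. Its leaves are Q-nodes, one for each edge of $B$. The skeleton of an S-, P-, or R-node is a cycle, a bundle of parallel edges, or a simple triconnected graph, respectively. Each edge $e$ of a skeleton $H$ stands for a subgraph $B_e$ of $B$, whose \emph{poles} are the end-vertices of $e$. These subgraphs partition the edges of $B$, each of them meets $V(H)$ exactly in its poles, they share no other vertices, and every $B_e+e$ is biconnected. Conversely, a simple triconnected graph $H$ with such a family of subgraphs is the skeleton of an R-node. We call it a \emph{rigid skeleton} of $B$. If $B$ is planar, $H$ has two planar embeddings, which are mirror images.

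A planar embedding of $B$ amounts to independent choices of a planar embedding of $H$ and of every $B_e+e$. The latter defines at each pole a linear order of the ports in $B_e$, read clockwise starting after $e$. The rotation of $v\in V(H)$ in $B$ is the concatenation of these orders, following the rotation of $v$ in $H$. Since $B_e+e$ is biconnected, every port of a pole in $B_e$ starts a path in $B_e$ to the other pole. We also need the following standard fact.

\begin{property}\label{pr:subdivision}
Let $D\subseteq B$ be a subdivision of a simple triconnected graph. Exactly one rigid skeleton of $B$ contains all branch vertices of $D$. With respect to this skeleton, two edges of $D$ at the same branch vertex lie in different subgraphs $B_e$.
\end{property}
\begin{proof}
Each arc of the SPQR-tree splits $B$ into two parts that share two vertices. By triconnectivity, one part contains all branch vertices, and the edges of $D$ in the other part form at most one path, which joins the two shared vertices. Direct the arc towards the first part. The skeleton of a node without outgoing arcs contains all branch vertices, and each of its subgraphs $B_e$ contains at most one path of $D$. Hence this skeleton contains a subdivision of a triconnected graph, and it is rigid. It is unique because two skeletons share at most two vertices. \qed
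\end{proof}

\section{Simple Realizations and Chord Constraints}\label{se:reduction}

The drawing of a cluster may have several faces, and different blocks of $F$ may lie in different ones. We capture all possibilities by an AT-graph of constant size.

Let $K$ be a cluster and let $B_0,\dots,B_m$ be the blocks of $F$ that contain $v_K$. The \emph{local AT-graph} $A_K$ contains vertex-disjoint copies of the edges of $K$, with the crossings prescribed by $\X$, and \emph{hubs} $h_0,\dots,h_m$. Each end of a copy corresponds to a port of $v_K$. If this port is in $B_i$, the end is joined to $h_i$ by an uncrossed edge, which we identify with the port. For $i=0,\dots,m$, let $\sigma_i$ be a cyclic order of the ports of $v_K$ in $B_i$. The tuple $(\sigma_0,\dots,\sigma_m)$ is \emph{feasible} if $A_K$ has a simple realization in which the counter-clockwise order around each $h_i$ is $\sigma_i$.

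\begin{theorem}\label{th:reduction}
An AT-graph has a simple realization if and only if the blocks of its frame have planar embeddings such that, for every cluster $K$, the rotations of $v_K$ form a feasible tuple.
\end{theorem}
\begin{proof}
Consider a simple realization. Subdivide each crossed edge close to both of its ends and let $\Gamma$ be the planarization. The middle parts of the edges of a cluster $K$ form a connected subgraph $U_K$ of $\Gamma$, and these subgraphs are pairwise disjoint. To \emph{collapse} a connected subgraph, contract a spanning tree of it and delete its other edges. Collapsing every $U_K$ gives a planar embedding of $F$, and hence of its blocks.

Fix $K$, and let $\sigma_i$ be the resulting rotation of $v_K$ in $B_i$. The graphs $B_i-v_K$ lie in distinct components of $F-v_K$, which correspond to disjoint connected subgraphs $D_i$ of $\Gamma-U_K$. Collapsing each $D_i$ into a hub $h_i$, while keeping $U_K$, gives a simple realization of $A_K$. If we collapse $U_K$ as well, the ports in $B_i$ become parallel edges between $v_K$ and $h_i$ in a plane graph. Their clockwise order at $v_K$ is $\sigma_i$, and so is their counter-clockwise order at $h_i$. Hence the tuple is feasible.

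Conversely, draw each block on its own sphere, and draw each $A_K$ on its own sphere so that it witnesses feasibility. For every block $B_i$ that contains $v_K$, remove small disks around $v_K$ in $B_i$ and around $h_i$ in $A_K$. Glue the two boundaries so that equal ports meet, which is possible since their cyclic orders agree. At every cut-vertex that belongs to $V$, identify its copies by placing one drawing into a face of the other that is incident to the vertex. The gluings follow the block-cut-vertex forest of $F$, extended by a leaf for each $v_K$ that is not a cut-vertex. Thus each of them merges two distinct spheres into one and creates no crossing. Drawing the components of $F$ far apart gives a simple realization of $A$. \qed
\end{proof}

A set $\R_v$ of cyclic orders of the ports of a vertex $v$ is a \emph{chord constraint of order $k$} if the ports can be partitioned into at most $k$ \emph{parts}, each being a pair (a \emph{chord}) or a single \emph{loose} port, such that:
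\begin{description}
\item[(C1)] any two chords alternate either in all orders of $\R_v$ or in none;
\item[(C2)] $\R_v$ is closed under exchanging the two ports of a chord.
\end{description}

\begin{lemma}\label{le:chord}
Let $|K|\le k$. For $i=1,\dots,m$, let $\Sigma_i$ be any set of cyclic orders of the ports of $v_K$ in $B_i$. The orders $\sigma_0$ that belong to a feasible tuple with $\sigma_i\in\Sigma_i$ for all $i\ge 1$ form a chord constraint of order $k$. It can be computed in time depending only on $k$.
\end{lemma}
\begin{proof}
Two ports in $B_0$ form a chord if they come from the same edge of $K$. The other ports in $B_0$ are loose. In a realization of $A_K$, a chord yields a simple closed curve through $h_0$. Two such curves cross an even number of times. They cross at $h_0$ if and only if the chords alternate. Elsewhere they cross once if their edges form a pair in $\X$, and not at all otherwise. This proves (C1). Exchanging the names of the two ends of an edge that are both joined to $h_0$ gives another realization of $A_K$ with the same orders at $h_1,\dots,h_m$. This proves (C2). All feasible tuples are found by enumerating the possible planarizations of $A_K$, whose size is bounded in terms of $k$. \qed
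\end{proof}

A \emph{constrained block of order $k$} is a biconnected planar multigraph in which some vertices $v$ are \emph{constrained} by a chord constraint $\R_v$ of order $k$, while the others are \emph{free}. A planar embedding is \emph{valid} if the rotation of every constrained vertex $v$ is in $\R_v$. Constrained vertices have degree at most $2k$.

\section{Testing Simple Realizability for $k=4$}\label{se:four}

We first reduce the problem, for any fixed $k$, to a computation at the R-nodes. We then show how to perform this computation in linear time when $k=4$.

\subsection{Blocks, Series Compositions, and Parallel Compositions}\label{sse:tables}

Let $B$ be a constrained block and let $e$ be an edge of one of its skeletons. Consider the planar embeddings of $B_e+e$ that satisfy the constraints of all vertices other than the poles. Each of them defines a linear order of the ports at each constrained pole. The \emph{table} $T_e$ is the set of the resulting tuples, which have at most two components. A table has constant size for fixed $k$. If both poles are free, it only records whether such an embedding exists.

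When the SPQR-tree is rooted at a Q-node, the table of a non-root node is that of the corresponding edge in the skeleton of its parent. A \emph{witness} of an entry consists of an embedding of the skeleton of the node and of one entry for each child, which together produce it.

\begin{lemma}\label{le:tables}
For fixed $k$, one can test an AT-graph $A$ with $\lambda(A)\le k$ for simple realizability, and compute a realization if there is one, in $O(n)$ time plus the time needed for the following task. For some R-nodes of constrained blocks of order $k$, whose skeletons have total size $O(n)$, compute the table and its witnesses from the tables of the children.
\end{lemma}
\begin{proof}
If $F$ is not planar we reject. Otherwise, we root each tree of its block-cut-vertex forest at a block and visit the blocks bottom-up. If the parent cut-vertex $r$ of a block $B$ is a cluster vertex, we will compute a set $\Sigma(B)$ of rotations of $r$ in $B$.

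When $B$ is visited, its vertices from $V$ are free. Each cluster vertex $v_K\neq r$ receives the constraint of Lemma~\ref{le:chord} with $B_0=B$ and $\Sigma_i=\Sigma(B_i)$. If $r$ is a cluster vertex, it receives the constraint of Lemma~\ref{le:chord} with $B_0=B$ and unrestricted sets $\Sigma_i$. We reject if $B$ has no valid embedding. Otherwise, $\Sigma(B)$ is the set of rotations of $r$ in the valid embeddings.

By induction from the leaves, any embeddings as in Theorem~\ref{th:reduction} are valid. Conversely, if no block is rejected, such embeddings can be chosen from the roots downwards. Hence the test is correct.

A block with at most two edges has only one embedding. For any other block we root the SPQR-tree at an edge, incident to $r$ if $r$ exists, and compute the tables bottom-up. The table of a Q-node has one entry.

\smallskip\noindent\textbf{S-nodes.} We compose the tables of the children from one pole to the other. At each intermediate constrained vertex $v$ we keep only the combinations whose two orders concatenate to an element of $\R_v$.

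\smallskip\noindent\textbf{P-nodes.} If both poles are free, we check that no child has an empty table. Otherwise there are at most $2k$ children, and we try all their permutations and all combinations of their entries.

\smallskip
Each of these nodes takes time linear in its number of children. At the root we apply the constraints of the two poles and obtain $\Sigma(B)$. Following the witnesses downwards gives the embeddings of the blocks. The gluings in the proof of Theorem~\ref{th:reduction} then take $O(n)$ time in total. \qed
\end{proof}

\subsection{Rigid Compositions}\label{sse:rigid}

Let $B$ be a constrained block and let $H$ be a rigid skeleton of $B$ with a fixed embedding. For a constrained vertex $v\in V(H)$ and an edge $e$ of $H$ at $v$, the set of ports of $v$ in $B_e$ is a \emph{slot}. We regard a slot as a variable whose \emph{values} are its linear orders. A slot is \emph{small} if it has at most two ports, and \emph{large} otherwise. A small slot is encoded by a Boolean variable, which is constant if the slot has one port.

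Let $\Lambda_v$ be the relation on the slots of $v$ stating that the concatenation of their values, in the clockwise order of $H$, belongs to $\R_v$. The \emph{system} $\Psi(B,H)$ consists of the relations $\Lambda_v$ and of the tables $T_e$ for $e\in E(H)$. Its solutions are exactly the slot values that occur in the valid embeddings of $B$ that induce the given embedding of $H$.

In the rest of this section $k=4$. We say that $\Lambda_v$ is \emph{tame} if it is a conjunction of unary and binary relations such that each large slot occurs in at most one binary relation. We say that $v$ is a \emph{fork} if it has exactly three slots, of sizes $2$, $2$, and $4$, and the large slot splits into two pairs $X$ and $Y$ such that both ports of $X$ precede both ports of $Y$ in every tuple of $\Lambda_v$.

\begin{lemma}\label{le:local}
For every constrained vertex $v$ of $H$, the relation $\Lambda_v$ is tame or $v$ is a fork.
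\end{lemma}
\begin{proof}
We may assume $\Lambda_v\ne\emptyset$. Call a slot \emph{passive} if $\Lambda_v$ is the Cartesian product of its projection onto this slot and its projection onto the other slots. Call it \emph{active} otherwise. Passive slots split off as unary relations, and we ignore them below. If at most two slots are active, $\Lambda_v$ is tame. So assume that at least three are active.

Let $\{a_1,a_2\}$ and $\{b_1,b_2\}$ be chords such that $a_1,b_1$ lie in a slot $P$ and $a_2,b_2$ lie outside $P$. Exchanging $a_1$ and $b_1$ changes whether the chords alternate. Hence (C1) implies the following.
\begin{description}
\item[$(\star)$] If $a_2$ and $b_2$ lie in different slots, the order of $a_1,b_1$ in $P$ is the same in all tuples. If they lie in the same slot, the order of $a_1,b_1$ and the order of $a_2,b_2$ determine each other.
\end{description}
A slot with a constant value is passive. By (C2), so is a slot that is a chord. Therefore an active slot has at least two ports. If it has exactly two, then either it contains a loose port, or it is \emph{paired}: it is a set $\{a_1,b_1\}$ as above, with $a_2$ and $b_2$ in one slot.

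We claim that some active slot is paired. If $v$ has $\ell$ loose ports, then $\deg(v)\le 2(4-\ell)+\ell=8-\ell$. Take three active slots, of which $t$ have two ports. If none is paired, then $t\le\ell$ and $\deg(v)\ge 2t+3(3-t)\ge 9-\ell$, a contradiction.

Let $P=\{a_1,b_1\}$ be active and paired, and let $P'$ be the slot that contains $a_2$ and $b_2$. By $(\star)$, $P'$ is active. Let $P''$ be a third active slot. The ports other than $a_1,a_2,b_1,b_2$ are the \emph{remaining} ports. They form at most two parts, so there are at most four of them.

\smallskip\noindent\textbf{Case $|P'|=2$.}
The value of $P'$ is a function of the value of $P$. If no fourth slot is active, $\Lambda_v$ is described by its projections onto $(P,P')$ and $(P,P'')$. If a fourth slot $P'''$ is active, the remaining ports form two chords $\{c_1,c_2\}$ and $\{d_1,d_2\}$. As $P''$ and $P'''$ are not chords, we may write $P''=\{c_1,d_1\}$ and $P'''=\{c_2,d_2\}$. By $(\star)$, $\Lambda_v$ is described by its projections onto $(P,P')$, $(P'',P''')$, and $(P,P'')$, and all four slots are small. In both cases $\Lambda_v$ is tame.

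\smallskip\noindent\textbf{Case $|P'|=3$.}
Write $P'=\{a_2,b_2,z\}$. At most three remaining ports lie outside $P'$, so no fourth slot is active. If $z$ were loose, $P''$ would be a chord and hence passive. Thus $z$ belongs to a chord, whose other port lies outside $P\cup P'$. By $(\star)$, the position of $z$ relative to each of $a_2$ and $b_2$ is constant. So the value of $P'$ is a function of the value of $P$. Hence $\Lambda_v$ is described by its projections onto $(P,P')$ and $(P,P'')$, and it is tame.

\smallskip\noindent\textbf{Case $|P'|\ge 4$.}
Now $|P'|=4$, $|P''|=2$, there is no other slot, and the remaining ports form two chords. As $P''$ is not a chord, we may write $P''=\{c_1,d_1\}$ and $P'=\{a_2,b_2,c_2,d_2\}$. By $(\star)$, the position of each of $a_2,b_2$ relative to each of $c_2,d_2$ is constant. Since $P$ is active, both orders of $a_2,b_2$ occur, and so neither $c_2$ nor $d_2$ ever lies between them. Symmetrically, neither $a_2$ nor $b_2$ ever lies between $c_2$ and $d_2$. Thus one pair precedes the other, and it is always the same pair. Hence $v$ is a fork. \qed
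\end{proof}

We replace every tame $\Lambda_v$ with its unary and binary relations, which takes constant time per vertex. The relation of any other vertex is a ternary relation at a fork, and we keep it. A large slot now occurs in at most two non-unary relations, one from its vertex and one from its edge. Each relation involves at most two large slots. Link two large slots if they occur in a common relation. The connected components under this linking are paths and cycles, which we call \emph{strands}.

The relations of a strand $Z$ are those that involve one of its large slots. Small slots occur in them only at the two ends of a path. Each end contributes at most one small slot, or two if its relation is that of a fork. Let $\rho(Z)$ be the set of assignments to these at most four small slots that can be extended to $Z$ so as to satisfy its relations. It is computed in $O(|Z|)$ time by dynamic programming along $Z$. Distinct strands share no large slot, which gives the following.

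\begin{property}\label{pr:strands}
An assignment to the small slots extends to a solution of the system if and only if it satisfies all relations without large slots and all relations $\rho(Z)$.
\end{property}

Without forks, all these relations have arity at most two. The next lemma shows that forks do not make the solution set any more complicated.

\begin{lemma}\label{le:bijunctive}
Let $H$ be an embedded rigid skeleton of a constrained block $B$ of order~$4$. The projection of the solutions of $\Psi(B,H)$ onto the small slots is bijunctive.
\end{lemma}
\begin{proof}
Call a constrained vertex of degree $8$ \emph{settled} if it belongs to $H$ and all its slots are small. We use induction on the number of constrained vertices of degree $8$ that are not settled. The statement is trivial if there is no solution, and it follows from Property~\ref{pr:strands} if there is no fork. So assume that there is a solution and that $u$ is a fork. Let $X$ and $Y$ be the two pairs of its large slot, with $X$ first. Let $W$ be the slot that precedes $X\cup Y$ in the clockwise order around $u$. Then $|W|=2$.

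We construct a constrained block $B'$. Subdivide the two edges of $W$ and identify the two new vertices into a vertex $p$. Do the same with $X$, obtaining a vertex $q$, and add the edge $(p,q)$. At each of $p$ and $q$, the two halves of a subdivided edge form a chord, and the port of $(p,q)$ is loose. The constraint of the vertex consists of all rotations in which its two chords do not alternate. This is a chord constraint of order $4$ at a vertex of degree $5$. The old vertices keep their ports and constraints. Since $B$ is biconnected and $u$ has ports outside $W\cup X$, the graph $B'$ is biconnected.

In a valid embedding of $B$ that induces the embedding of $H$, the ports of $W$ are consecutive around $u$ and are immediately followed by those of $X$. Hence $p$, $q$, and $(p,q)$ can be drawn close to $u$, which gives a valid embedding of $B'$. In particular, $B'$ is planar. Conversely, from a valid embedding of $B'$ we can delete $(p,q)$ and pull apart the two non-alternating chords at $p$ and at $q$. This gives a valid embedding of $B$. Neither transformation changes the rotation of an old vertex.

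Choose a path between the poles of each $B_e$. These paths form a subdivision of $H$ in $B$. It uses at most one edge of $W$ and at most one edge of $X$, so it also yields a subdivision of $H$ in $B'$. By Property~\ref{pr:subdivision}, a unique rigid skeleton $H'$ of $B'$ contains $V(H)$. We establish two facts about it.

First, every slot of $H$ is a union of slots of $H'$. Indeed, given two ports of a vertex in different slots of $H$, we can choose the paths so that they use both ports. By Property~\ref{pr:subdivision}, the ports lie in different slots of $H'$.

Second, $u$ is settled in $H'$. Choose the paths so that they use a port of $X$, and add the edge $(p,q)$. The result is a subdivision of the graph obtained from $H$ by subdividing two edges and joining the new vertices. This graph is triconnected~\cite{bg}, and so $q\in V(H')$. The two edges between $u$ and $q$ therefore belong to the subgraph $B'_{(u,q)}$ with poles $u$ and $q$. A port of $Y$ starts a path in $B$ to another vertex of $H$. This path uses no edge of $X$, so it avoids $q$ in $B'$. Hence the port is not in $B'_{(u,q)}$. Thus $X$ is a slot of $H'$, and all slots of $u$ in $H'$ are small.

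By the first fact, vertices settled in $H$ remain settled in $H'$. As no vertex of degree $8$ was added, the induction hypothesis applies to $B'$ and $H'$. Take one port from each slot of $u$ in $H$. Their cyclic order determines the embedding of $H$ and also that of $H'$. Embed $H'$ so that this order is the same as in $H$. Then the valid embeddings described by $\Psi(B,H)$ and by $\Psi(B',H')$ give the same combinations of rotations at the old vertices.

Finally, a small slot of $H$ either is a slot of $H'$, or splits into two slots of $H'$ with one port each. In the second case its value is fixed by the embedding of $H'$. Hence the relation for $H$ is obtained from that for $H'$ by a projection and by adding constant coordinates. It is therefore bijunctive. \qed
\end{proof}

Carrying out the construction of Lemma~\ref{le:bijunctive} would require updating the SPQR-tree after each fork. We avoid this by applying the lemma to one strand at a time, only to certify that a relation of constant size is bijunctive.

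\begin{lemma}\label{le:rnode}
In a constrained block $B$ of order $4$, the table of an R-node with skeleton $H$, and its witnesses, can be computed from the tables of the children in $O(|H|)$ time.
\end{lemma}
\begin{proof}
We try both embeddings of $H$ and each of the constantly many candidate entries. A candidate either contradicts the embedding of $H$, or it prescribes the values of the slots that the poles have in the children. Substitute these values into the tables of the children. Discard the relations $\Lambda_v$ of the two poles and the table of the edge of $H$ that stands for the parent. The candidate is an entry if and only if the resulting system $\Psi'$ has a solution for one of the two embeddings. Strands and Property~\ref{pr:strands} apply to $\Psi'$ without change.

By Property~\ref{pr:strands}, the only relations that are not immediately 2SAT formulas are the relations $\rho(Z)$ of arity three or four. Let $Z$ be such a strand. It has small slots at both ends, so each of its large slots occurs in a binary table $T_e$. Consequently $Z$ follows a walk $\omega$ in $H$ that starts at a fork and visits only constrained vertices that are not poles. We include in $\omega$ the vertex that owns the small slots at the other end. The relations of $Z$ are implied by the relations $\Lambda_v$ and $T_e$ of the vertices and edges of $\omega$.

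Let $\rho^+(Z)$ be the set of assignments to the small slots of $\rho(Z)$ that extend to a solution of all these relations $\Lambda_v$ and $T_e$. Then $\rho^+(Z)\subseteq\rho(Z)$, and every solution of $\Psi'$ satisfies $\rho^+(Z)$. So Property~\ref{pr:strands} still holds with $\rho^+(Z)$ in place of $\rho(Z)$. A vertex has at most two large slots, hence only the last vertex of $\omega$ can repeat an earlier one. After fixing the tuples of the first and of the last vertex, dynamic programming along $\omega$ computes $\rho^+(Z)$ in $O(|Z|)$ time.

We claim that $\rho^+(Z)$ is bijunctive. Obtain a constrained block $B^*$ from $B$ as follows. Make every vertex of $H$ outside $\omega$ free. For every edge $e$ of $H$ outside $\omega$, replace the interior of $B_e$ with one free vertex, joined to each pole by as many parallel edges as this pole had in $B_e$. The table of such an edge contains all tuples, and $H$ is a rigid skeleton of $B^*$. Thus $\Psi(B^*,H)$ consists of the relations along $\omega$ and of relations that are always satisfied. The claim follows from Lemma~\ref{le:bijunctive}.

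We can therefore write $\rho^+(Z)$ as a 2SAT formula in constant time. The strands have total size $O(|H|)$. Hence the complete formula is built and solved in $O(|H|)$ time. A satisfying assignment is extended along the strands to a solution of $\Psi'$, which provides the witness. \qed
\end{proof}

Lemmas~\ref{le:tables} and~\ref{le:rnode} give the main algorithmic result.

\begin{theorem}\label{th:four}
Let $A$ be an AT-graph with $n$ vertices and edges such that $\lambda(A)\le 4$. One can decide in $O(n)$ time whether $A$ has a simple realization, and compute one within the same time bound if it exists.
\end{theorem}

\section{Crossing Components with More than Four Edges}\label{se:five}

Lemma~\ref{le:local} fails for $k=5$, because one cluster can tie a large slot both to another large slot and to a small one. This is enough for NP-hardness (Subsection~\ref{sse:hard}). The reduction also shows that a planar-separator algorithm is optimal under ETH (Subsection~\ref{sse:eth}).

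\subsection{NP-Completeness for $k>4$}\label{sse:hard}

As in~\cite{dlprt,ddmmpr}, a truth value is encoded by the order of two parallel curves. We use horizontal and vertical \emph{cables}. A cable of width $w$ consists of $w$ disjoint \emph{tracks}, numbered $0,\dots,w-1$. Its \emph{state} is the order of the tracks, read from west to east if the cable is vertical and from north to south if it is horizontal. A state of width two is \texttt{true} if track $0$ comes first. A gadget has one \emph{terminal} vertex for each track of each incident cable. We need two gadgets; see Fig.~\ref{fi:gadgets}.

The \emph{crossing gadget} has a cable of width two on each of its four sides. For $t=0,1$, a vertical edge joins the north and south terminals of track $t$, and a horizontal edge joins the west and east terminals of track $t$. Each vertical edge crosses each horizontal edge, and no other pair crosses.

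A \emph{tap} of width $w\in\{2,3\}$ has north and south cables of width $w$, and a \emph{side cable} of width two to the west or to the east. It is specified by two distinct tracks $\alpha,\beta\in\{0,\dots,w-1\}$. For each $t$, an edge $s_t$ joins the north and south terminals of track $t$, and these $w$ edges cross pairwise. For $t=0,1$, a \emph{probe} edge $z_t$ joins the side terminal of track $t$ to a new vertex of degree one. Probe $z_0$ crosses only $s_\alpha$, and probe $z_1$ crosses only $s_\beta$.

Each gadget is a single cluster with at most five edges, none of which is crossed more than three times.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.34,thick]
\begin{scope}
\draw[gray,dashed,thin] (-3,-3) rectangle (3,3);
\draw (-1,3)--(-1,-3) (1,3)--(1,-3) (-3,1)--(3,1) (-3,-1)--(3,-1);
\node at (0,-4.2) {(a)};
\end{scope}
\begin{scope}[xshift=10.5cm]
\draw[gray,dashed,thin] (-4,-3) rectangle (5,3);
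\draw (-2,3) node[above]{$s_\alpha$} -- (4,-3);
\draw (4,3) node[above]{$s_\beta$} -- (-2,-3);
\draw[red] (-4,2) node[left]{$z_0$} -- (-0.5,2);
\draw[red] (-4,-2) node[left]{$z_1$} -- (-0.5,-2);
\fill[red] (-0.5,2) circle (0.16) (-0.5,-2) circle (0.16);
\node at (0.5,-4.2) {(b)};
\end{scope}
\begin{scope}[xshift=23cm]
\draw[gray,dashed,thin] (-4,-3) rectangle (5,3);
\draw (-2,3) node[above]{$s_\alpha$} -- (4,-3);
\draw (0,3) node[above]{$s_\beta$} -- (0,-3);
\draw (4,3) -- (-2,-3);
\draw[red] (-4,2) node[left]{$z_0$} -- (-0.5,2);
\draw[red] (-4,0) node[left]{$z_1$} -- (0.5,0);
\fill[red] (-0.5,2) circle (0.16) (0.5,0) circle (0.16);
\node at (0.5,-4.2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The crossing gadget. (b) A tap of width two. (c) A tap of width three, in a configuration where a probe ends inside the triangle formed by the other edges.}\label{fi:gadgets}
\end{figure}

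\begin{lemma}\label{le:gadgets}
Place the terminals of a gadget on the sides of a rectangle, according to given states of its cables. The gadget has a simple realization inside the rectangle if and only if the following holds.
\begin{enumerate}
\item For a crossing gadget, opposite cables have the same state.
\item For a tap, the south state is the reverse of the north state. Moreover, a west side cable is \texttt{true} if and only if $\alpha$ precedes $\beta$ in the north state. An east side cable is \texttt{true} if and only if $\beta$ precedes $\alpha$ in the north state.
\end{enumerate}
\end{lemma}
\begin{proof}
Two edges with all their ends on the boundary cross once if their ends alternate, and not at all otherwise. This proves the necessity of the first condition and of the reversal in the second. The first condition is sufficient by Fig.~\ref{fi:gadgets}(a).

Consider a tap with a west side cable; the east case is its mirror image. Suppose that $\alpha$ precedes $\beta$ in the north state. The edges $s_\alpha$ and $s_\beta$ divide the rectangle into four regions. The west region is bounded by the northern half of $s_\alpha$, by the southern half of $s_\beta$, and by part of the rectangle. Both probes start in this region. Probe $z_0$ leaves it through $s_\alpha$, and $z_1$ leaves it through $s_\beta$. As the probes are disjoint, $z_0$ starts north of $z_1$. If $\beta$ precedes $\alpha$, the same argument shows that $z_1$ starts north of $z_0$.

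For sufficiency, use the rectangle $[-4,5]\times[-3,3]$. Let $\gamma$ range over $\{-1,0,1\}$ if $w=3$ and over $\{-1,1\}$ if $w=2$. Draw the edges $s_t$ on the lines $x=\gamma y+\gamma^2$, with $\gamma$ increasing along the north state. These segments cross pairwise inside the rectangle. Draw the probe of the edge with parameter $\gamma$ from $(-4,-2\gamma)$ to $(\frac12-\gamma^2,-2\gamma)$. It crosses this edge and nothing else, and the probes appear in the required order. \qed
\end{proof}

\begin{theorem}\label{th:five}
For every $k>4$, it is NP-complete to decide whether an AT-graph $A$ with $\lambda(A)\le k$ has a simple realization. This holds even if each edge is crossed at most three times.
\end{theorem}
\begin{proof}
The planarization of a realization is a certificate of polynomial size. For hardness we reduce from NAE3SAT~\cite{s}, which asks for a truth assignment that gives each clause of three literals both a true and a false literal. Let the variables be $x_1,\dots,x_N$, where $N\ge2$ and each variable occurs. List the literals of the $M$ clauses, clause by clause, as $\ell_1,\dots,\ell_{3M}$. Let $x_{i(j)}$ be the variable of $\ell_j$.

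We first construct a plane graph $H$. Draw the prism over a cycle of length $N+1$ so that the edges between its two cycles are vertical \emph{columns} $c_0,\dots,c_N$, from west to east. For $j=1,\dots,3M$, from north to south, draw a horizontal \emph{row} from $c_0$ to $c_{i(j)}$, and place a vertex wherever it meets a column. Each row can be added edge by edge. Its first edge joins subdivision vertices of two distinct edges. Each further edge joins an existing vertex to a subdivision vertex of an edge not incident to it. Both operations preserve triconnectivity~\cite{bg}, so $H$ is triconnected.

To obtain $A$, replace each vertex of degree four with a crossing gadget. Replace the west end of each row with a tap of width three, and its east end with a tap of width two. The edges of $H$ on $c_0$ become cables of width three. Those on the other columns and on the rows become cables of width two. A track is an uncrossed edge between its two terminals, where a vertex of the prism serves as the terminal of all its tracks. The two cycles of the prism remain uncrossed. We make one exception. An edge of $c_0$ between the taps of two different clauses does not become a cable; its six terminals are joined by uncrossed edges to a new vertex.

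It remains to choose $(\alpha,\beta)$ for each tap. Interpret the state of the northmost cable of $c_i$ as the value of $x_i$. By Lemma~\ref{le:gadgets}, this state passes through crossing gadgets and is negated by each tap. Consider the tap at the east end of row $j$, and let $\tau$ be the number of taps above it on its column. We choose $(\alpha,\beta)=(0,1)$ if $\ell_j$ is positive and $\tau$ is even, or if $\ell_j$ is negative and $\tau$ is odd. Otherwise we choose $(1,0)$. Then the conditions of Lemma~\ref{le:gadgets} say that row $j$ carries the value of $\ell_j$.

For the three taps of a clause, from north to south, we choose $(\alpha,\beta)=(1,0)$, $(1,2)$, and $(0,2)$. If $\pi$ is the north state of the first tap, the north states of the other two are the reverse of $\pi$ and $\pi$. The conditions of Lemma~\ref{le:gadgets} then say that the three rows carry the truth values of
\[
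0<_\pi 1,\qquad 1<_\pi 2,\qquad 2<_\pi 0 .
\]
A permutation $\pi$ with given outcomes of these comparisons exists if and only if the outcomes are not all equal. This is the clause mechanism of~\cite{dlprt}. The AT-graph $A$ has size $O(NM)$, it satisfies $\lambda(A)=5$, and each edge is crossed at most three times.

Suppose that the formula has a solution. Give the cables the states described above, with a suitable $\pi$ for each clause. Draw each gadget by Lemma~\ref{le:gadgets} in a small rectangle around its vertex of $H$, and draw the tracks along the edges of $H$. The vertices between clauses and the vertices of the prism accept their edges in any order. This is a simple realization of $A$.

Conversely, suppose that $A$ has a simple realization. Removing the vertices of degree one from the frame of $A$ leaves a block $B$, of which $H$ is a rigid skeleton. Take the embedding of $B$ given by Theorem~\ref{th:reduction}. After reflecting the realization if necessary, it induces the embedding of $H$ drawn above. For a cable $e$, the graph $B_e$ consists of internally disjoint paths, one for each track. Their order is the same at both ends, which defines the state of the cable. At each gadget the rotations are feasible. Removing a small disk around the hub of $B$ from the realization of the local AT-graph therefore gives a realization of the gadget in a disk, with the terminals ordered according to these states. Hence all conditions of Lemma~\ref{le:gadgets} hold, and the states of the columns define a solution of the formula. \qed
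\end{proof}

\subsection{A Tight Subexponential Bound}\label{sse:eth}

The reduction of Theorem~\ref{th:five} increases the size of the instance quadratically. The next theorem shows that no reduction can do substantially better, unless ETH fails.

\begin{theorem}\label{th:eth}
For every fixed $k>4$, simple realizability of AT-graphs $A$ with $\lambda(A)\le k$ can be decided in $2^{O(\sqrt n)}$ time. It cannot be decided in $2^{o(\sqrt n)}$ time unless ETH fails.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:tables}, it suffices to compute the tables of the R-nodes. The system $\Psi'$ in the proof of Lemma~\ref{le:rnode} is defined for every $k$. Regard the tuple of $\Lambda_v$ chosen at a vertex $v$ as one variable, whose domain has constant size. The tables of the children are then unary constraints or binary constraints along the edges of the planar graph $H$. By the planar separator theorem~\cite{lt}, a tree decomposition of $H$ of width $O(\sqrt{|H|})$ can be computed in polynomial time. Dynamic programming over it solves $\Psi'$ in $2^{O(\sqrt{|H|})}$ time.

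By the sparsification lemma~\cite{ipz} and the standard linear-size reduction from 3SAT, ETH rules out a $2^{o(N+M)}$-time algorithm for NAE3SAT. The reduction of Theorem~\ref{th:five} has $n=O(NM)$, and so $\sqrt n=O(N+M)$. \qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:open}

We have determined the complexity of simple realizability for every bound $k$ on the size of the components of the crossing graph. The problem is solvable in linear time for $k\le4$ and NP-complete for $k>4$. The threshold arises in the rigid components of the frame. With four edges per cluster, their embedding choices are governed by a 2SAT formula. With five edges, the three comparisons within a permutation of three curves can be read separately.

Several related questions remain.
\begin{enumerate}
\item If each edge is crossed at most once, the problem is solvable in linear time. With three crossings per edge it is NP-complete by Theorem~\ref{th:five}. What is the complexity with at most two crossings per edge and components of unbounded size?
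\item Our taps of width three contain three pairwise crossing edges. Is the problem solvable in polynomial time when the crossing graph is a forest?
\item The algorithm of Theorem~\ref{th:four} enumerates local realizations and table entries by brute force, so its constant factor is large. Can it be made practical?
\item Da Lozzo \emph{et al.}~\cite{ddmmpr} also propose the weak variant, in which the pairs in $\X$ may cross but need not. Theorem~\ref{th:reduction} relies on the connectivity of the drawing of each cluster, and it does not apply to this variant.
\end{enumerate}

\end{document}
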